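\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\sn}{sn}\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\ds}{ds}\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\diag}{diag}
\newcommand{\bx}{\mathbf{x}}\newcommand{\by}{\mathbf{y}}\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}\newcommand{\bv}{\mathbf{v}}
\newcommand{\cL}{\mathcal{L}}\newcommand{\eps}{\varepsilon}

\title{\textbf{A noncommutative lift of Adler's lattice equation $Q_4$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a Grassmann extension of the Yang-Baxter lift of $Q_4$, the master
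equation of the Adler-Bobenko-Suris (ABS) list. It has a $3\times3$ Lax matrix
with elliptic entries. It is defined up to a sign gauge, which has a canonical
fixing for small parameters. The map can be squeezed down to a lattice system
with one even and two odd fields, whose bosonic limit is $Q_4$. The same Lax
matrix yields a second extension of $Q_4$, which has a single odd field and is
3D consistent. By degeneration we obtain Grassmann extended lifts of $Q_3$,
$Q_2$ and $Q_1$, and we recover the noncommutative discrete potential KdV lift
of Konstantinou-Rizos and Kouloukas.
\end{abstract}

\noindent Mathematics Subject Classification: 15A75, 16T25, 33E05, 39A36.

\noindent Keywords: Grassmann extensions of Yang-Baxter maps, Adler's equation,
ABS list, elliptic Lax matrices, 3D consistency.

\section{Introduction}
Several integrable lattice equations are known to admit anticommuting
companions. Darboux transformations have produced such systems of NLS type
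\cite{GM}, of KdV type \cite{XLL,Zhou} and of modified KdV type \cite{XL}.
Yang-Baxter maps over Grassmann algebras were introduced in \cite{GKM} and
developed in \cite{KM,AKP,AP}.

Konstantinou-Rizos and Kouloukas \cite{KK} connected the two subjects. They
added two odd variables to the Yang-Baxter lift of the discrete potential KdV
(dpKdV) equation, and squeezed the new map down to a quad-graph system. They
then asked for similar extensions of the equations in the ABS list \cite{ABS},
of which dpKdV is the simplest. Their scheme was later applied to a Boussinesq
system in \cite{KR}, where it is also noted that the system of \cite{KK} is not
3D consistent. Versions over noncommutative rings exist for the cross-ratio
equation \cite{BS02} and for the dpKdV lift \cite{KN}. All these lattice systems
have Lax matrices that are rational in the spectral parameter. To our knowledge,
no Grassmann extension with a coupled even equation has been found for $Q_2$,
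for $Q_3$ with $\delta\ne0$, or for Adler's elliptic equation $Q_4$
\cite{Adler}.

In this paper, we answer the question of \cite{KK} for $Q_4$ and for the whole
$Q$-list. We extend the lift of $Q_4$ due to Papageorgiou and Tongas \cite{PT},
with the same field content as in \cite{KK}, and the map of \cite{KK} turns out
to be a limiting case. We also obtain a 3D consistent extension of $Q_4$ whose
odd field cannot be decoupled by a point transformation. Both constructions
involve the square root that normalises the commutative Lax matrix
\cite{Nijhoff,PT}. Its sign now acts on the odd fields as a gauge symmetry.

The method combines known ideas. We constrain the Lax matrix by a reduction
group in the sense of Mikhailov \cite{Mikhailov}. Twistings of this kind
underlie elliptic $r$-matrices; for the graded case see \cite{LS,Ell}. We
determine matrix factors by their kernels, as in \cite{Odesskii,PT}. The
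labelling of edges in section \ref{s:3D} is modelled on that of \cite{BS19}.

Section \ref{s:pre} fixes the notation. Section \ref{s:lift} presents the Lax
matrix and the Yang-Baxter map, and section \ref{s:down} the associated lattice
system. Section \ref{s:3D} treats the 3D consistent system, and section
\ref{s:deg} the degenerate cases. Section \ref{s:end} lists open problems. The
one long calculation is given in the Appendix.

\section{Preliminaries}\label{s:pre}
\subsection{Grassmann algebra}
Let $G=G_0\oplus G_1$ be a complex Grassmann algebra with finitely many, and at
least two, generators. The \emph{body} of an element is its constant term. An
even element with nonzero body is invertible and has exactly two square roots in
$G_0$. Even fields are written in Latin letters and odd fields in Greek letters,
while $\lambda,\rho,\delta,\eps$ and the lattice parameters are complex numbers.
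Data are \emph{generic} if every quantity that we invert, or whose root we take,
has nonzero body.

Our supermatrices are $3\times3$, with an even $2\times2$ block $A$, an odd
column $B$, an odd row $C$ and an even entry $D$. We set
\[
M=\begin{pmatrix}A&B\\C&D\end{pmatrix},\qquad
M^{st}=\begin{pmatrix}A^T&C^T\\-B^T&D\end{pmatrix},\qquad
\str M=\operatorname{tr}A-D .
\]
Then $(MM')^{st}=M'^{st}M^{st}$ and $\str(MM')=\str(M'M)$.

\subsection{Yang-Baxter equation and Lax representations}
A family of maps $S_{a,b}:(\bx,\by)\mapsto(\bu,\bv)$ is a \emph{parametric
Yang-Baxter map} if
\begin{equation}\label{YB}
S^{12}_{a,b}\circ S^{13}_{a,c}\circ S^{23}_{b,c}
=S^{23}_{b,c}\circ S^{13}_{a,c}\circ S^{12}_{a,b},
\end{equation}
where the superscripts indicate the factors on which $S$ acts. A \emph{Lax
matrix} \cite{SV} for it is a matrix $M_a(\bx)=M_a(\bx;\lambda)$ such that
\begin{equation}\label{Lax}
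M_a(\bu)M_b(\bv)=M_b(\by)M_a(\bx).
\end{equation}

We shall solve \eqref{Lax} by comparing singularities. Call a meromorphic
supermatrix $M(\lambda)$ \emph{regular} at $z$ if $M$ and $M^{-1}$ are
holomorphic there. Say that $M$ has a \emph{pole with column $q$ and row $p$} at
$z$ if $M^{-1}$ is holomorphic at $z$, and $M$ has a simple pole whose residue
is an invertible even multiple of $qp$. Say that $M$ has a \emph{zero} with a
given column and row if $M^{-1}$ has such a pole. Each of these vectors has two
even entries, at least one of them invertible, and an odd third entry. They are
defined up to an invertible even factor, which we indicate by $\propto$.

Let $R$ be regular at $z$. If $M$ has a pole $(q,p)$, then $RM$ has a pole
$(R(z)q,p)$ and $MR$ has a pole $(q,pR(z))$. If $M$ has a zero $(r,\ell)$, then
$RM$ has a zero $(r,\ell R(z)^{-1})$ and $MR$ has a zero $(R(z)^{-1}r,\ell)$.

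\begin{lemma}\label{local}
If $M$ and $M'$ have, at $z$, poles with the same row or zeros with the same
column, then $M'M^{-1}$ is regular at $z$. If they have poles with the same
column or zeros with the same row, then $M^{-1}M'$ is regular at $z$.
\end{lemma}
\begin{proof}
Let $M$ have a pole $(q,p)$. The residues of $MM^{-1}$ and $M^{-1}M$ vanish, so
$pM^{-1}(z)=0$ and $M^{-1}(z)q=0$. Hence $M'M^{-1}$ is holomorphic if the rows
agree, and $M^{-1}M'$ is holomorphic if the columns agree. Exchanging $M$ and
$M'$ deals with the inverses. For zeros, apply this to $M^{-1}$ and $M'^{-1}$.
\end{proof}

\subsection{Adler's equation}
Let $\sn,\cn,\dn$ be the Jacobi functions of modulus $k$, $k^2\ne0,1$, with
quarter periods $K$ and $iK'$. Write $s_a=\sn a$, $\cs=\cn/\sn$, $\ds=\dn/\sn$
and $\Gamma=2K\mathbb Z+iK'\mathbb Z$. The lattice parameters are assumed to be
nonzero and pairwise distinct modulo $\Gamma$. The shift by $2K$ changes the
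signs of $\sn$ and $\cn$, the shift by $2iK'$ changes those of $\cn$ and $\dn$,
and
\begin{equation}\label{shift}
\sn(\lambda+iK')=\frac1{k\sn\lambda},\qquad
\cn(\lambda+iK')=-\frac ik\ds\lambda,\qquad
\dn(\lambda+iK')=-i\cs\lambda .
\end{equation}
We denote lattice shifts of a field $f$ by $f_{10}$, $f_{01}$ and $f_{11}$. In
the Jacobi form of \cite{Hietarinta}, $Q_4$ is the equation
$Q(f,f_{10},f_{01},f_{11};a,b)=0$, where
\begin{equation}\label{Q4}
Q(u,v,z,w;a,b)=s_a(uv+zw)-s_b(uz+vw)-s_{a-b}(uw+vz)+s_as_bs_{a-b}(1+k^2uvzw).
\end{equation}
We need three further polynomials,
\[
g_a(u,v)=u\dn a-v\cn a,\qquad m_a(u,v)=\dn a-k^2uv\cn a,\qquad
n_a(u,v)=\cn a-uv\dn a .
\]
In their terms, the biquadratic of $Q_4$ can be written in two ways:
\begin{equation}\label{H}
\begin{aligned}
H_a(u,v)&=u^2+v^2-2uv\cn a\dn a-s_a^2(1+k^2u^2v^2)\\
&=g_a(u,v)^2-s_a^2\,m_0(u,u)\,n_0(v,v).
\end{aligned}
\end{equation}

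\section{Noncommutative $Q_4$ lift}\label{s:lift}
A point $\bx=(x_1,x_2,\chi_1,\chi_2)\in G_0^2\times G_1^2$ with parameter $a$
will always come with a choice of root $t$, where $t^2=H_a(x_1,x_2)$. Put
$g=g_a(x_1,x_2)$, $g'=-g_a(x_2,x_1)$, $m=m_0(x_1,x_1)$ and $n=n_0(x_2,x_2)$, and
define
\begin{equation}\label{kappa}
\kappa=\frac{t\chi_2+s_an\chi_1}{g},\quad
\omega=\frac{t\chi_1-s_am\chi_2}{g},\quad
T=t+\frac{2g'}{g}\chi_2\chi_1,\quad N=t+\frac{g'}{g}\chi_2\chi_1 .
\end{equation}
We attach to $\bx$ the vectors
\[
p=(1,-x_1,\chi_1),\quad q=(x_2,1,\chi_2)^T,\quad
\ell=(1,-x_1,\omega),\quad r=(x_2,1,\kappa)^T .
\]
A subscript, as in $\kappa_\bx$, shows the point to which a quantity belongs.
With $\rho=s_{a-\lambda}/s_\lambda$, the commutative Lax matrix of $Q_4$
\cite{Nijhoff,PT} is proportional to
\[
A(\lambda)=\begin{pmatrix}
x_1+\rho x_2&-s_a(x_1x_2/s_\lambda+s_{a-\lambda})\\
s_a(1/s_\lambda+k^2x_1x_2s_{a-\lambda})&-x_2-\rho x_1
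\end{pmatrix}.
\]
Our extension of it is $M_a(\bx)=\cL_a(\bx)/N$, where
\begin{equation}\label{L}
\cL_a(\bx;\lambda)=\begin{pmatrix}
A(\lambda)+\kappa\chi_1\diag(\cn a,\dn a)&
s_a\big(\chi_1B_1(\lambda)+\kappa B_2(\lambda-a)\big)\\[2pt]
s_a\big(\chi_2C_1(\lambda)+\omega C_2(\lambda-a)\big)&T+\rho\chi_2\chi_1
\end{pmatrix}
\end{equation}
and
\begin{align*}
B_1(\lambda)&=(x_2\cs\lambda,\ \ds\lambda)^T,&
B_2(\lambda)&=(\dn\lambda,\ k^2x_1\cn\lambda)^T,\\
C_1(\lambda)&=(\cs\lambda,\ -x_1\ds\lambda),&
C_2(\lambda)&=(x_2\dn\lambda,\ -\cn\lambda).
\end{align*}
Equivalently, for all $w,z\in G_0$ and $\theta,\zeta\in G_1$,
\begin{equation}\label{form}
\begin{aligned}
(1,-w,\theta)\,\cL_a(\bx;\lambda)\,(z,1,\zeta)^T
={}&-\frac{Q(x_1,x_2,z,w;a,\lambda)}{s_\lambda}+g_a(w,z)\chi_1\kappa
+(T+\rho\chi_2\chi_1)\theta\zeta\\
&-\frac{s_a}{s_\lambda}\big(g_\lambda(w,x_2)\chi_1\zeta
+g_\lambda(x_1,z)\theta\chi_2\big)\\
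&+s_a\big(m_{a-\lambda}(x_1,w)\kappa\zeta
-n_{a-\lambda}(x_2,z)\theta\omega\big).
\end{aligned}
\end{equation}

Let $E=\diag(-1,-1,1)$. By \eqref{H} and \eqref{kappa},
\begin{equation}\label{inverse}
t\chi_2=g\kappa-s_an\chi_1,\qquad t\chi_1=g\omega+s_am\chi_2 .
\end{equation}
Thus, we may prescribe either the pair $(p,r)$ or the pair $(q,\ell)$, and $\bx$
is then determined by the choice of $t$. Reversing $t$ with $(p,r)$ fixed
changes the signs of $\chi_2$ and $\omega$, and replaces $M_a$ by $EM_a$.
Reversing $t$ with $(q,\ell)$ fixed changes the signs of $\chi_1$ and $\kappa$,
and replaces $M_a$ by $M_aE$.

Let $\mathcal A$ be the algebra of meromorphic supermatrices with
\begin{equation}\label{per}
M(\lambda+2K)=PM(\lambda)P,\qquad M(\lambda+2iK')=EM(\lambda)E,\qquad
P=\diag(1,-1,1).
\end{equation}
By Liouville's theorem, a holomorphic element of $\mathcal A$ is constant, and
then \eqref{per} forces it to be diagonal. Define
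\[
M^\sharp(\lambda)=J^{-1}M(\lambda+iK')^{st}J,\qquad J=\diag(k,-1,-ik).
\]
The operation $\sharp$ reverses products. It is an involution of $\mathcal A$,
because $(M^{st})^{st}=EME$. Hence
$\mathcal G=\{M\in\mathcal A:M^\sharp M=I\}$ is a group. An element of
$\mathcal G$ that is regular at $z$ is regular on all of $z+\Gamma$.

\begin{lemma}\label{key}
The matrix $M_a(\bx)$ belongs to $\mathcal G$ and is regular outside
$\Gamma\cup(a+\Gamma)$. It has a pole with column $q$ and row $p$ at
$\lambda=0$, with residue $s_aqp/N$. It has a zero with column $r$ and row
$\ell$ at $\lambda=a$. Its body is that of $\diag(A/t,1)$, and
$\det(A/t)=s_{\lambda-a}/s_\lambda$.
\end{lemma}
\begin{proof}
See Appendix.
\end{proof}

\begin{lemma}\label{rigid}
Let $U,U'\in\mathcal G$ have bodies $\diag(V,1)$ and $\diag(V',1)$, with
$\det V=\det V'$. If $U'U^{-1}$ is regular everywhere, then $U'=U$ or $U'=EU$.
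If $U^{-1}U'$ is regular everywhere, then $U'=U$ or $U'=UE$.
\end{lemma}
\begin{proof}
The quotient is a constant diagonal matrix $D$. Since $D^\sharp=D$, we have
$D^2=I$, so its diagonal entries are $\pm1$. The bodies show that the third
entry and the product of the first two are equal to $1$.
\end{proof}

For small $a$, we call $t=x_1-x_2+O(a^2)$ the \emph{principal} root. A statement
about small parameters means that generic fields and generic ratios $a:b:c$ are
fixed, and the parameters are then scaled by a sufficiently small factor.

\begin{theorem}\label{main}
Let $\bx$ and $\by=(y_1,y_2,\psi_1,\psi_2)$ be generic points with parameters
$a$ and $b$. Define $\bu=(u_1,u_2,\xi_1,\xi_2)$ and
$\bv=(v_1,v_2,\eta_1,\eta_2)$ by
\begin{subequations}\label{map}
\begin{gather}
u_2=y_2,\qquad \xi_2=\psi_2,\qquad v_1=x_1,\qquad \eta_1=\chi_1,\label{map-a}\\
(1,-u_1,\omega_\bu)\propto\ell_\bx\,\cL_b(\by;a)^{-1},\qquad
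(v_2,1,\kappa_\bv)^T\propto\cL_a(\bx;b)^{-1}r_\by,\label{map-b}
\end{gather}
\end{subequations}
with $\xi_1$ and $\eta_2$ recovered from \eqref{inverse}.
\begin{enumerate}
\item[(i)] For each choice of $t_\bv$ there is exactly one root $t_\bu$, called
\emph{compatible}, for which \eqref{Lax} holds. It can be found from the body of
\eqref{Lax}. The two resulting pairs differ only in the signs of
$t_\bu,t_\bv,\xi_1,\eta_2$. They are the only solutions of \eqref{Lax} that
satisfy \eqref{map-a}, and \eqref{map-a} follows from \eqref{Lax} whenever
$p_\by q_\bx$ is invertible.
\item[(ii)] The two-valued map $S_{a,b}:(\bx,\by)\mapsto(\bu,\bv)$ satisfies the
Yang-Baxter equation: both sides of \eqref{YB} produce the same four triples.
For small parameters the principal roots are compatible. With these roots,
$S_{a,b}$ is a single-valued analytic map which satisfies \eqref{YB}.
\item[(iii)] The function $\str(M_b(\by)M_a(\bx))$ generates invariants of
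$S_{a,b}$, among them
\[
I=\frac{(x_2-y_1+\psi_1\chi_2)(y_2-x_1+\chi_1\psi_2)}{N_\bx N_\by}.
\]
The bosonic limit of $S_{a,b}$ is the lift of $Q_4$, namely $u_2=y_2$, $v_1=x_1$
and
\[
Q(x_1,y_1,u_1,y_2;a,b)=Q(x_1,x_2,v_2,y_2;a,b)=0 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $W=M_b(\by)M_a(\bx)$ and $U=WM_b(\bv)^{-1}$. We examine $U$ at $b$, $0$
and $a$, using Lemmas \ref{local} and \ref{key}.

At $b$, the matrix $W$ has a zero with column
$M_a(\bx;b)^{-1}r_\by\propto r_\bv$, so $U$ is regular. At $0$, the matrix
$M_a(\bx)M_b(\bv)^{-1}$ is regular because $p_\bv=p_\bx$. Hence $U$ has a pole
with column $q_\by=q_\bu$. At $a$, the matrix $U$ has a zero with row
$\ell_\bx M_b(\by;a)^{-1}\propto\ell_\bu$.

Therefore $M_a(\bu)^{-1}U$ is regular at these three points, and so everywhere.
By Lemma \ref{rigid}, $U$ equals $M_a(\bu)$ or $M_a(\bu)E$. These two matrices
correspond to the two roots $t_\bu$, and they have different bodies. Reversing
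$t_\bv$ replaces the pair $M_a(\bu),M_b(\bv)$ by $M_a(\bu)E,EM_b(\bv)$.

Conversely, suppose that \eqref{Lax} holds. Comparing the rows of the zeros at
$a$ and the columns of the zeros at $b$ gives \eqref{map-b}. The coefficients of
$\lambda^{-2}$ give
\begin{equation}\label{double}
\frac{p_\bu q_\bv}{N_\bu N_\bv}\,q_\bu p_\bv
=\frac{p_\by q_\bx}{N_\bx N_\by}\,q_\by p_\bx .
\end{equation}
If $p_\by q_\bx$ is invertible, this implies $q_\bu=q_\by$ and $p_\bv=p_\bx$,
which is \eqref{map-a}.

(ii) Each side of \eqref{YB} produces a factorisation
\[
W':=M_c(\bz)M_b(\by)M_a(\bx)=M_a(\bx')M_b(\by')M_c(\bz').
\]
By \eqref{map-a}, every step preserves $p$ of the rightmost factor and $q$ of
the leftmost one. So $p_{\bz'}=p_\bx$ and $q_{\bx'}=q_\bz$. Moreover, $r_{\bz'}$
is the column of the zero of $W'$ at $c$, and $\ell_{\bx'}$ is the row of its
zero at $a$. Thus $\bz'$ and $\bx'$ are determined by the choice of $t_{\bz'}$
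and $t_{\bx'}$. Then $M_b(\by')$ is known, and its residue at $0$ determines
$\by'$ together with its root. On each side of \eqref{YB}, the points $\bx'$ and
$\bz'$ are created at two different steps, so their roots can be chosen
independently. Both sides therefore give the same four triples.

Now let the parameters tend to zero with fixed ratios. Then \eqref{map-b} has a
finite limit, whose body is the lift of the cross-ratio equation. In particular,
$u_1-u_2$ and $v_1-v_2$ stay generically invertible, and the principal roots are
defined. With principal roots, formula \eqref{L} shows that all four matrices in
\eqref{Lax} tend to $I$ at fixed $\lambda$. This excludes $U=M_a(\bu)E$, so the
principal roots are compatible. Both sides of \eqref{YB} then select the same
triple.

(iii) By \eqref{Lax}, $\str(M_b(\bv)M_a(\bu))=\str(M_b(\by)M_a(\bx))$. The
coefficient of $\lambda^{-2}$ is
$s_as_b(p_\by q_\bx)(p_\bx q_\by)/(N_\bx N_\by)=s_as_bI$. The bosonic limit
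follows from \eqref{map-b}, \eqref{form} and the square symmetry of $Q$.
\end{proof}

\section{Squeeze down to a noncommutative $Q_4$ system}\label{s:down}
By \eqref{double}, the constraint $p_\by q_\bx=0$ implies $p_\bu q_\bv=0$. This
takes the place of the observation in \cite{KK} that $y_1=x_2$ implies
$u_1=v_2$. We assign to each vertex an even field $f$ and two odd fields
$\tau,\phi$, and we write $h=f-\tau\phi$. The edges of a quadrilateral carry the
points
\begin{equation}\label{edges}
\begin{aligned}
\bx&=(f,h_{10},\tau,\phi_{10}),&\quad\by&=(f_{10},h_{11},\tau_{10},\phi_{11}),\\
\bv&=(f,h_{01},\tau,\phi_{01}),&\bu&=(f_{01},h_{11},\tau_{01},\phi_{11}),
\end{aligned}
\end{equation}
with parameter $a$ for $\bx,\bu$ and parameter $b$ for $\by,\bv$. This labelling
is the general solution of \eqref{map-a} and the two constraints.

\begin{theorem}[Grassmann extension of $Q_4$]\label{down}
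For generic fields and compatible roots, the Lax equation \eqref{Lax} with the
arguments \eqref{edges} is equivalent to the system
\begin{subequations}\label{sys}
\begin{gather}
\begin{aligned}
Q(f,h_{10},h_{01},h_{11};a,b)={}&s_b\,g_a(h_{11},h_{01})\,\tau\kappa_\bx
-s_a\,g_b(h_{11},h_{10})\,\tau\kappa_\bv\\
&+s_as_b\,m_{a-b}(f,h_{11})\,\kappa_\bx\kappa_\bv,
\end{aligned}\label{sys-a}\\
(0,-\kappa_\by,1)\,\cL_a(\bx;b)\,r_\bv=0,\label{sys-b}\\
\ell_\bu\,\cL_b(\by;a)\,(-\omega_\bx,0,1)^T=0.\label{sys-c}
\end{gather}
\end{subequations}
For each choice of $t_\bv$, it determines $(f_{01},\tau_{01},\phi_{01})$
uniquely from the fields at the other three vertices. Its bosonic limit is
$Q_4$.
\end{theorem}
\begin{proof}
By \eqref{form}, equation \eqref{sys-a} reads $(1,-h_{11},0)\cL_a(\bx;b)r_\bv=0$.
So \eqref{sys-a} and \eqref{sys-b} together are the second relation in
\eqref{map-b}, while \eqref{sys-c} is a consequence of the first. Hence the Lax
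equation implies \eqref{sys}.

Given the fields at the other three vertices, Theorem \ref{main} supplies a
solution $(\bu,\bv)$ of \eqref{Lax}. It has the form \eqref{edges}, by
\eqref{double}. It remains to show that \eqref{sys} has no other solution.
Equations \eqref{sys-a} and \eqref{sys-b} fix $\bv$, that is, $h_{01}$ and
$\phi_{01}$. The coefficient of $\omega_\bu$ in \eqref{sys-c} is invertible. By
\eqref{inverse}, this equation therefore takes the form $\tau_{01}=\Xi(f_{01})$,
with $\Xi$ analytic and odd-valued. Since $f_{01}=h_{01}+\tau_{01}\phi_{01}$,
the difference of two solutions $\tau_{01}$ equals itself times a nilpotent
element, and so it vanishes. Setting the odd fields to zero in \eqref{sys}
leaves $Q=0$.
\end{proof}

\section{A 3D consistent extension with one odd field}\label{s:3D}
The field $\phi$ at the base vertex does not occur in \eqref{sys}. So, like the
system of \cite{KK}, it cannot be solved for every vertex. We now use the same
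Lax matrix to build a system that can.

Call a vertex of $\mathbb Z^3$ black if the sum of its coordinates is even, and
white otherwise. Each vertex carries one even field $f$ and one odd field
$\theta$. We write them as $p=(1,-f,\theta)$ at black vertices and as
$q=(f,1,\theta)^T$ at white ones. An edge thus defines a point $\bx$, once a
root is chosen. To an edge in the $j$-th direction, oriented positively, we
assign the matrix
\[
X=\begin{cases}M_{a_j}(\bx),&\text{if the edge starts at a black vertex},\\
M_{a_j+iK'}(\bx)^{-1},&\text{if it starts at a white vertex}.\end{cases}
\]
The lattice system requires that the products along the two positive paths
around each face be equal. On a face with black base vertex and parameters
$a,b$, this reads
\begin{equation}\label{face}
M_{b+iK'}(\by)^{-1}M_a(\bx)=M_{a+iK'}(\bu)^{-1}M_b(\bv),
\end{equation}
where
\begin{align*}
\bx&=(f,f_{10},\theta,\theta_{10}),&\by&=(f_{11},f_{10},\theta_{11},\theta_{10}),\\
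\bv&=(f,f_{01},\theta,\theta_{01}),&\bu&=(f_{11},f_{01},\theta_{11},\theta_{01}).
\end{align*}
Formula \eqref{L} gives $M_{a+2iK'}=M_a$. Consequently, the equation on a face
with white base vertex is again \eqref{face}, read from the black vertex $10$
with parameters $(b,a+iK')$. The system is invariant under the \emph{sign gauge}
at any vertex, which reverses $\theta$ there and the roots on all adjacent
edges.

\begin{theorem}\label{3D}
For generic data the following hold.
\begin{enumerate}
\item[(i)] The fields at any three vertices of a face, and the roots on the two
edges joining them, determine the remaining data of the face uniquely up to the
sign gauge at the fourth vertex. With $F=1/(kf_{11})$ and a suitable root
$t_\bu$, equation \eqref{face} is equivalent to
\begin{subequations}\label{sys3}
\begin{gather}
\begin{aligned}
Q(f,f_{10},f_{01},F;a,b)={}&s_b\,g_a(F,f_{01})\,\theta\kappa_\bx
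-s_a\,g_b(F,f_{10})\,\theta\kappa_\bv\\
&+s_as_b\,m_{a-b}(f,F)\,\kappa_\bx\kappa_\bv,
\end{aligned}\label{sys3-a}\\
(i\omega_\by,0,1)\,\cL_a(\bx;b)\,r_\bv=0.\label{sys3-b}
\end{gather}
\end{subequations}
\item[(ii)] The system is 3D consistent. Data at the base vertex of a cube, at
its three neighbours and on the three edges joining them extend to a solution on
all six faces. The extension is unique up to the sign gauge at the four new
vertices.
\item[(iii)] The bosonic limit is $Q_4$ on every face, after the change
$f\mapsto1/(kf)$ at the vertices whose coordinate sum is $2$ or $3$ modulo $4$.
No point transformation removes the odd field from the even equation.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{shift} and \eqref{L}, the residue of $\cL_{a+iK'}(\bx)$ at $\lambda=a$
is
\begin{equation}\label{res}
-s_{a+iK'}\,(1,kx_1,-i\omega)^T(x_2,-1/k,-i\kappa),
\end{equation}
where the $(3,3)$ entry uses $\kappa\omega=\chi_2\chi_1$ from \eqref{ids} below.
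The inverse matrix is holomorphic there, by \eqref{Lsharp}. Hence every edge
matrix $X$ in direction $j$ has a zero at $a_j$. Its column is $r$ if the edge
starts at a black vertex, and $(1,kx_1,-i\omega)^T$ if it starts at a white one.
In both cases this column can be prescribed generically. Together with the
fields at the starting vertex, it determines $X$ up to $X\mapsto EX$, which is
the sign gauge at the end vertex.

(i) Let $X_1,X_2$ be the matrices on two edges leaving a vertex of either
colour, and let $r_1,r_2$ be their columns at $a_1,a_2$. The face equation has
the form $Y_2X_1=Y_1X_2$. It forces $Y_2$ to have the column $X_1(a_2)r_2$ at
$a_2$, and $Y_1$ to have the column $X_2(a_1)r_1$ at $a_1$. Define $Y_1$ and
$Y_2$ by these conditions. Then both products have a zero with column $r_j$ at
$a_j$, for $j=1,2$.

Both products are also regular at $0$, by Lemma \ref{local}. Indeed, for a black
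base vertex, $Y_2^{-1}$ and $X_1$ have poles with the same column. For a white
base vertex, $Y_2$ and $X_1^{-1}$ have poles with the same row. The same applies
to $Y_1$ and $X_2$. The even blocks of the bodies of both products have
determinant $k\,s_{\lambda-a_1}s_{\lambda-a_2}$. By Lemmas \ref{local} and
\ref{rigid}, exactly one root on $Y_1$ gives $Y_2X_1=Y_1X_2=:\Psi$.

We must check that $Y_1$ and $Y_2$ end at the same fields. If the base vertex is
black, with row $p$, then $Y_2^{-1}=X_1\Psi^{-1}$ and $Y_1^{-1}=X_2\Psi^{-1}$
both have the row $p\Psi(0)^{-1}$ at $0$. If it is white, with column $q$, then
$Y_2$ and $Y_1$ both have the column $\Psi(0)q$. So the fields agree.

Thus, the vertex opposite to the base can be found, whatever the colour of the
base. Rearranging \eqref{face}, and shifting parameters by $iK'$ as above, any
vertex of the face can be taken as the base. Finally, by \eqref{res}, the
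condition defining $Y_2$ in \eqref{face} is
$\cL_a(\bx;b)r_\bv\propto(1,kf_{11},-i\omega_\by)^T$. By \eqref{form}, this is
\eqref{sys3}.

(ii) Complete the three faces at the base vertex, and let $\Psi_{12}$,
$\Psi_{13}$, $\Psi_{23}$ be the corresponding products. Let $Z_3,Z_2,Z_1$ denote
the matrices on the edges that lead from the vertices $12$, $13$, $23$ to the
top vertex. Each of the two faces containing $Z_3$ prescribes for it the same
column at $a_3$, namely $\Psi_{12}(a_3)r_3$. This fixes $Z_3$, and the fields at
the top vertex, up to the sign gauge there. By (i), these two faces can be
completed with the same $Z_3$ and the same top fields. We get
$Z_2\Psi_{13}=Z_3\Psi_{12}=Z_1\Psi_{23}$. Cancelling the right factor $X_3$ from
the outer terms gives the equation on the last face.

(iii) For $\theta=0$, equation \eqref{sys3-a} becomes
$Q(f,f_{10},f_{01},F;a,b)=0$. By \eqref{Q4} and \eqref{shift}, the equation
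$Q(u,v,z,w;a,b)=0$ is invariant when all four arguments undergo $u\mapsto1/(ku)$.
It is also invariant when only $z$ and $w$ do and $b$ is shifted by $iK'$.
Applying these two symmetries to the four residue classes of base vertices gives
the first claim.

For the second, note that $\theta,\kappa_\bx,\kappa_\bv$ are independent odd
coordinates on the initial data. Their products have generically nonzero
coefficients in \eqref{sys3-a}, so $f_{11}$ depends on the odd fields. Since
$\theta^2=0$, a parity-preserving point transformation with complex analytic
coefficients has the form $(f,\theta)\mapsto(F_0(f),F_1(f)\theta)$. It cannot
remove this dependence.
\end{proof}

\begin{remark}\normalfont
The odd equation is a true four-point equation. To first order in the odd
fields, \eqref{sys3-b} contains $\theta_{11}$ and $\theta_{01}$ with generically
nonzero coefficients. The symmetries of \eqref{face} that exchange the two white
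vertices, or the two black ones, give the same for $\theta_{10}$ and $\theta$.
\end{remark}

\section{Degenerate analogues}\label{s:deg}
The second expression in \eqref{H}, and formulae \eqref{kappa}, \eqref{form},
\eqref{map} and \eqref{sys}, involve only the data $(Q,s,g,m,n)$. Put
$Q^0=a(u-z)(v-w)-b(u-v)(z-w)$. In the notation of \eqref{Q4}, the other
equations of the $Q$-list are
\begin{align*}
Q_3&=(uv+zw)\sin a-(uz+vw)\sin b-(uw+vz)\sin(a-b)+\delta^2\sin a\sin b\sin(a-b),\\
Q_2&=Q^0+ab(a-b)(u+v+z+w-a^2+ab-b^2),\\
Q_1&=Q^0+\delta^2ab(a-b).
\end{align*}
We supplement them as follows. The last column is used in the proof below.
\[
\begin{array}{c|cccc|c}
Q&s_a&g_a(u,v)&m_a(u,v)&n_a(u,v)&(u_0,C,e)\\ \hline
Q_3&\sin a&u-v\cos a&1&\delta^2\cos a-uv&(0,\ 1/\delta,\ 1)\\
Q_2&a&u-v-a^2&1&2(u+v-a^2)&(1,\ -\eps^2/2,\ \sqrt\eps)\\
Q_1&a&u-v&1&\delta^2&(0,\ \eps/\delta,\ \sqrt\eps)\\
Q^0&a&u-v&0&0&(0,\ 1,\ 1)
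\end{array}
\]

\begin{proposition}\label{deg}
For each row of the table, \eqref{map} is a Yang-Baxter map in the sense of
Theorem \ref{main}(ii), with Lax matrix $\cL_a/N$ defined by \eqref{form}. It
squeezes down to the system \eqref{sys}, whose solutions satisfy \eqref{Lax} and
whose bosonic limit is the corresponding equation $Q=0$.
\end{proposition}
\begin{proof}
First let $k\to0$ in \eqref{L}. This gives the first row with $\delta=1$. Next,
multiply the lattice and spectral parameters by $\eps$, and substitute
\[
x_j\to u_0+Cx_j,\qquad t\to Ct,\qquad
(\chi_1,\omega)\to e\,(\chi_1,\omega),\qquad
(\chi_2,\kappa)\to(C/e)(\chi_2,\kappa).
\]
Conjugate the Lax matrix by the constant matrix
\[
\begin{pmatrix}C&u_0&0\\0&1&0\\0&0&C/e\end{pmatrix},
\]
and divide $\cL_a$ and $N$ by $C$. Formulae \eqref{H}, \eqref{kappa} and
\eqref{form} keep their shape, with the data replaced by
\[
\big(Q/(\eps C^2),\quad s/\eps,\quad g/C,\quad \eps m/e^2,\quad
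\eps e^2n/C^2\big).
\]
Take $(u_0,C,e)$ from the table. With $\eps=1$ we obtain the first row. For the
other rows, Taylor expansion shows that the data tend to the listed ones as
$\eps\to0$. The cases $\delta=0$ are further limits.

In each limit, $g$, $H$ and the determinant $-\rho H$ of the even block remain
generically invertible. So the roots can be followed continuously, and the
solutions of \eqref{map} converge. The Lax equation, the Yang-Baxter equation
and \eqref{double} then pass to the limit. The argument for principal roots and
the uniqueness argument of Theorem \ref{down} apply without change.
\end{proof}

Finally, we recover the map of \cite{KK}. For the last row, with the principal
root $t=x_1-x_2$, we have $r=q$, $\ell=p$ and
\[
M_a=I-\frac a\lambda\,\frac{qp}{pq}.
\]
This expression is homogeneous in $p$ and $q$, and it is covariant under
constant invertible supermatrices $R$. Applying the map to $\bx$ and to
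$(p_\by R,R^{-1}q_\by)$, we see that $\widehat M_a=RM_a$ also satisfies
\eqref{Lax}. The corresponding twisted map is $p_\bv=p_\bx$, $q_\bu=q_\by$ and
\begin{equation}\label{twist}
q_\bv\propto\widehat M_a(\bx;b)^{-1}q_\by,\qquad
p_\bu R^{-1}\propto p_\bx R^{-1}\widehat M_b(\by;a)^{-1}.
\end{equation}
Replace $a,b,\lambda$ by $1+\eps a$, $1+\eps b$, $1+\eps\lambda$, and use new
coordinates
\[
p=(\eps x_1,1,\eps\chi_1),\qquad q=(-x_2,1,-\chi_2)^T,\qquad
R=\begin{pmatrix}0&-1/\eps&0\\-1&0&0\\0&0&1\end{pmatrix}.
\]
Then $pR^{-1}\propto(1,x_1,-\chi_1)$ and $pq=1-\eps(x_1x_2+\chi_1\chi_2)$, so
\[
\lim_{\eps\to0}\widehat M_a=\begin{pmatrix}
x_1&a+x_1x_2+\chi_1\chi_2-\lambda&\chi_1\\-1&-x_2&0\\0&\chi_2&1\end{pmatrix}.
\]
This is the Lax matrix of \cite{KK}. With $\Delta=(a-b)/(x_1-y_2+\chi_1\psi_2)$,
relations \eqref{twist} become
\[
u_1=y_1+\Delta,\qquad v_2=x_2+\Delta,\qquad
\xi_1=\psi_1-\Delta\chi_1,\qquad\eta_2=\chi_2+\Delta\psi_2 .
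\]
Together with \eqref{map-a}, this is the noncommutative dpKdV lift.

\section{Conclusions}\label{s:end}
The Lax matrix \eqref{L} provides a Grassmann extension of the lift of $Q_4$ and
two extensions of $Q_4$ itself, one of which is 3D consistent. Its degenerations
give Grassmann extended lifts and lattice systems for the rest of the $Q$-list,
and include the map of \cite{KK}. In contrast to that map, the elliptic one is
algebraic rather than rational.

Several problems remain. We have not treated the ABS equations $H_2$ and $H_3$,
nor the degenerations of the 3D consistent system, whose definition uses the
period $iK'$. We have not studied Poisson structures or the Liouville
integrability of the transfer maps. It would also be interesting to compute the
continuum limit of \eqref{sys3}, which we expect to be a fermionic
Krichever-Novikov equation.

\appendix
\section{Proof of Lemma \ref{key}}
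Write $s=s_a$, $c=\cn a$, $d=\dn a$ and $e=\kappa\chi_1$. Thus $g=dx_1-cx_2$,
$g'=cx_1-dx_2$, $m=1-k^2x_1^2$ and $n=1-x_2^2$. From \eqref{kappa} and
$t^2=g^2-s^2mn$ we obtain
\begin{equation}\label{ids}
t\omega=g\chi_1-sm\kappa,\qquad
e=\chi_2\omega=\frac tg\chi_2\chi_1,\qquad\kappa\omega=\chi_2\chi_1 .
\end{equation}
In particular, $T^2=t^2+4g'e$ and $N^2=t^2+2g'e$. The product of $e$ with any of
$\chi_1,\chi_2,\kappa,\omega$ is zero.

The periodicity \eqref{per} of $\cL=\cL_a(\bx)$ is read off from \eqref{L}.
Using \eqref{shift}, we find
\begin{equation}\label{Lsharp}
\cL^\sharp(\lambda)=\begin{pmatrix}
A(a-\lambda)+e\diag(c,d)&-s\big(\chi_2B_2(\lambda)+\omega B_1(\lambda-a)\big)\\[2pt]
-s\big(\chi_1C_2(\lambda)+\kappa C_1(\lambda-a)\big)&T+\chi_2\chi_1/\rho
\end{pmatrix}.
\end{equation}
Modulo $2K$ and $2iK'$, the poles of $\cL$ are at $0$ and $a+iK'$, and those of
$\cL^\sharp$ are at $iK'$ and $a$. All four are simple. We have
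\[
A(a)=(x_1,1)^T(1,-x_2),\qquad
\operatorname*{Res}_{\lambda=0}\cL=s\,qp,\qquad
\operatorname*{Res}_{\lambda=a}\cL^\sharp=-s\,r\ell,
\]
where the last equality uses $\kappa\omega=\chi_2\chi_1$. We claim that
$\mathcal F=\cL^\sharp\cL$ equals $N^2I$.

\emph{Absence of poles.} The first two components of $\cL^\sharp(0)q$ are
$(e+\omega\chi_2)(cx_2,d)^T$, and the third is $sn\chi_1-g\kappa+t\chi_2$. The
first two components of $\ell\cL(a)$ are $(e+\omega\chi_2)(c,-dx_1)$, and the
third is $-g\chi_1+sm\kappa+t\omega$. All of these vanish, by \eqref{inverse}
and \eqref{ids}. So $\mathcal F$ is holomorphic at $0$ and $a$. Since
$\mathcal F^\sharp=\mathcal F$, it is holomorphic at $iK'$ and $a+iK'$ as well.
It is therefore a constant diagonal matrix.

\emph{The diagonal.} We evaluate $\mathcal F$ at $\lambda=a/2$, where $\rho=1$.
The half-argument formulae
\[
\sn^2\frac a2=\frac{1-c}{1+d},\qquad\cn^2\frac a2=\frac{c+d}{1+d},\qquad
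\dn^2\frac a2=\frac{c+d}{1+c}
\]
give, with all functions taken at $a/2$,
\[
s^2(\sn^{-2}+k^2\sn^2)=2(1+cd),\qquad
s^2(\cs^2+\dn^2)=s^2(\ds^2+k^2\cn^2)=2(c+d).
\]
The matrix $A(a/2)$ is traceless, and the first identity shows that its square
is $H_a(x_1,x_2)I=t^2I$. The other two identities and \eqref{ids} yield
\begin{align*}
\mathcal F_{11}&=t^2+2c(x_1+x_2)e-2(c+d)x_2e,\\
\mathcal F_{22}&=t^2-2d(x_1+x_2)e+2(c+d)x_1e,\\
\mathcal F_{33}&=(T+\chi_2\chi_1)^2-2(c+d)(x_1-x_2)e .
\end{align*}
The first two are equal to $t^2+2g'e$. So is the third, because
$(T+\chi_2\chi_1)^2=t^2+(4g'+2g)e$ and $(c+d)(x_1-x_2)=g+g'$. This proves the
claim.

It follows that $M_a\in\mathcal G$ and $M_a^{-1}=\cL^\sharp/N$. The statements
on poles, zeros and regularity now follow from the locations and residues listed
above. Finally, setting the odd variables to zero in the claim gives
$A(a-\lambda)A(\lambda)=t^2I$. By inspection, $A(a-\lambda)$ is $-1/\rho$ times
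the adjugate of $A(\lambda)$. Hence
$\det(A/t)=-\rho=s_{\lambda-a}/s_\lambda$. \qed

\end{document}
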